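\documentclass[letterpaper,leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.0in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm d}
\newcommand{\Om}{\Omega}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\pk}{\mathbf P}
\newcommand{\qk}{\mathbf Q}
\newcommand{\Kop}{\mathscr K}
\newcommand{\Us}{\mathcal U}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Uapp}[1]{U_{\mathrm{app}}^{\e,[#1]}}
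\newcommand{\nm}[1]{\left\lVert#1\right\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\uth}{\underline\theta}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}.\ }
\newcommand{\topic}[1]{\par\smallskip\noindent\emph{#1}.\ }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Complete Diffusive Expansion in Polygons]{Complete Diffusive Expansion of Neutron Transport in Arbitrary Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a complete asymptotic expansion in $L^\infty$ for steady neutron transport in an arbitrary polygon as the Knudsen number $\e$ tends to zero. If the velocity-dependent in-flow data are $C^p$ along each side, then for every $q<p$ the solution agrees up to $O(\e^q)$ with a finite sum of interior solutions, side layers, and wedge layers. Reentrant vertices are allowed, and the data need not be compatible at the vertices. The previous result, due to Ouyang and Wu, requires a convex polygon and compatible data, and gives exponents below $\pi/\omega-1$, where $\omega$ is the largest angle. We also show that the leading approximation alone has error $O(\e^{\min\{1,\pi/\omega\}})$, and that this exponent is optimal even in the interior. The main new tool is an expansion of the kinetic wedge layer at infinity to all orders.
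\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the mean free path is small, a neutron density is close to a harmonic function except in a thin layer along the wall. In a polygon this picture fails at the vertices. Two layers overlap there, and the derivatives of the harmonic function blow up. Ouyang and Wu \cite{OW} introduced a kinetic wedge layer to describe this region and proved an $L^\infty$ approximation on convex polygons. Their rate is limited by the geometry and tends to zero as the largest angle approaches $\pi$.

We remove both the convexity assumption and the limit on the rate. The reason this is possible is that a wedge layer has an explicit algebraic tail, made of singular harmonic functions. We compute the tail to all orders and continue it into the polygon by additional interior solutions. These enter at fractional powers of the Knudsen number. In a nonconvex polygon the first of them is larger than the classical first-order correction.

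\subsection{Problem Setup}

Throughout, $\Om\subset\mathbb R^2$ is a bounded simple polygon with open sides $E_j$, vertices $V_m$, and interior angles $\omega_m\in(0,2\pi)$. We allow $\omega_m=\pi$, so a point where the data jump may be declared a vertex. Put
\begin{align}
 \lambda_m:=\frac{\pi}{\omega_m}>\frac12,\qquad \lambda_*:=\min_m\lambda_m,\qquad q_0:=\min\{1,\lambda_*\}.
\end{align}
Let $\nu$ be the uniform probability measure on $\Sone$, and write $\pk f=\int_{\Sone}f\,\ud\nu$ and $\qk=I-\pk$. The in-flow boundary $\gamma_-$ consists of the pairs $(x,w)\in\partial\Om\times\Sone$ for which $w$ points into the domain. We consider the bounded solution of
\begin{align}\label{eq:model}
 \Kop_\e u^\e:=\e\,w\cdot\nabla u^\e+\qk u^\e=0\quad\text{in }\Om\times\Sone,\qquad u^\e|_{\gamma_-}=g.
\end{align}
The data $g$ do not depend on $\e$. Data that do are covered by linearity, as in Remark~\ref{rem:comparison}. The norms of $L^\infty(\Om\times\Sone)$ and $L^\infty(\gamma_-)$ are denoted by $\nm{\cdot}_\infty$ and $|\cdot|_{\infty,-}$.

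\subsection{Literature and Main Contributions}

\topic{Smooth domains}
The expansion in interior solutions and Milne layers goes back to \cite{LK,BLP,BSS}. At a curved boundary the flat layer has to be corrected before it is accurate in $L^\infty$ \cite{WG,GW}. For smooth nonconvex domains there is an $L^2$ theory \cite{GW2}.

\topic{Polygons}
The closest work, and to our knowledge the only earlier $L^\infty$ result for polygons, is \cite[Theorem~1.2]{OW}. It assumes that all $\omega_m<\pi$, that the Milne end states of adjacent sides agree at each vertex, and that the leading data have at least seventeen tangential derivatives. It gives an error $O(\e^q)$ for
\begin{align}\label{eq:OW-rate}
 q<\frac{T(\beta-1)}{T+\beta+1}<\lambda_*-1,
\end{align}
where $1<\beta<\lambda_*$ and $T$ is a truncation parameter. On nonconvex polygons, \cite[Theorem~1.5]{OW} gives the rate $\e^{1/2}$ in $L^2$ for compatible $C^1$ data. From that paper we take the wedge problem, the stability estimate, the conical cutoffs for side layers, the grouping of terms by their total power of $\e$ at a vertex, and the idea of a barrier with a shifted pole.

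\topic{Corner expansions for other problems}
Our matching follows the method of matched and compound expansions \cite{Ilin,MNP}, and it uses Kondrat'ev's description of corner singularities \cite{Kon}. For elliptic equations with a thin layer ending at a corner, expansions to any order with fractional powers and logarithms of $\e$ are known \cite{CCDV,DSS,Baudet}. The corner profiles in those works solve elliptic equations. Ours solve a transport equation and may be discontinuous. Their velocity average is related to a random walk killed on leaving a cone. For such walks the leading asymptotics of the positive harmonic function and of the Green function are studied in \cite{DW,DRTW}. We do not use those results, since matching requires all orders, uniformly up to the boundary.

\topic{Main contributions}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{Expansion to every order on every polygon.} For sidewise $C^p$ data, Theorem~\ref{thm:main} gives the error $O(\e^q)$ for each $q<p$, with no convexity or compatibility condition.
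\item \emph{Optimal leading-order rate.} Theorem~\ref{thm:leading} gives the rate $\e$ on convex polygons and $\e^{\lambda_*}$ on nonconvex ones, together with matching lower bounds.
\item \emph{Wedge layer at infinity.} Propositions~\ref{prop:wedge}, \ref{prop:tail}, and~\ref{prop:column} give well-posedness and a full expansion at every angle in $(0,2\pi)$. The question of such an expansion is raised in \cite[Remark~6.1]{OW}.
\end{enumerate}

\subsection{Notation and Coordinate Systems}\label{sec:notation}

Constants $C,c>0$ and exponents $L\ge0$ may change from line to line and never depend on $\e$. Pointwise bounds on kinetic functions hold almost everywhere. We write $\jb Y=(1+|Y|^2)^{1/2}$ and $\mathbb N=\{1,2,\dots\}$. The powers of $\e$ will lie in
\begin{align}
 \Lambda:=\Big\{n+\sum_m n_m\lambda_m:\ n,n_m\in\mathbb N_0\Big\}.
\end{align}
This set is locally finite and closed under addition, and its least positive element is $q_0$. The indices $a,b,\alpha$ run over $\Lambda$. A term whose index is not in $\Lambda$ is zero.

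\topic{Side coordinates}
Let $x_j\colon[0,L_j]\to\overline{E_j}$ be an arclength parametrization with tangent $t_j$ and outward normal $n_j$. Define $s_j,d_j$ by $x=x_j(0)+s_jt_j-d_jn_j$, and put $\tau_j=w\cdot t_j$ and $\mu_j=-w\cdot n_j$. With $g_j(s,w)=g(x_j(s),w)$ and real $p\ge0$, set
\begin{align}
 \nm g_{C^p}:=\sum_j\nm{g_j}_{C^p([0,L_j];L^\infty(\{\mu_j>0\}))}.
\end{align}
For noninteger $p$ this is a H\"older norm. The condition $g\in C^p$ involves no relation between different sides and no regularity in $w$.

\topic{Vertex coordinates}
Put $r_m=|x-V_m|$, $r=\min_mr_m$, and $Y_m=(x-V_m)/\e$. Let $K_m$ be the open sector with apex $0$ such that $\Om$ coincides with $V_m+K_m$ near $V_m$. Polar coordinates in $K_m$ are $R=|Y|$ and $\theta\in(0,\omega_m)$. Each ray of $K_m$ keeps the index $j$ and the vectors $t_j,n_j$ of the corresponding side.

\topic{Cutoffs}
Fix a smooth $\chi\colon\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<s_j<L_j$ and $d_j\ge0$ put
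\begin{align}
 \Theta_j:=\Big(1-\chi\Big(\frac{d_j}{c_0s_j}\Big)\Big)\Big(1-\chi\Big(\frac{d_j}{c_0(L_j-s_j)}\Big)\Big),
\end{align}
and put $\Theta_j=0$ elsewhere. Here $c_0$ is so small that the triangle $0<d_j\le2c_0\min\{s_j,L_j-s_j\}$ lies in $\Om$. Then $\Theta_j$ is smooth in $\Om$, equals one near $E_j$, and vanishes near the other open sides. If $x\in\supp\Theta_j$, we call $x_j(s_j(x))$ a \emph{foot} of $x$. The values of $r$ at $x$ and at a foot are comparable, and
\begin{align}\label{eq:Theta}
 |\nabla\Theta_j|\le Cr^{-1},\qquad d_j\ge cr\quad\text{on }\supp\nabla\Theta_j.
\end{align}
Choose $r_0<1/8$ so that the discs $\{r_m<8r_0\}$ are disjoint and, in each of them, $\Om$ is a sector and every $\Theta_j$ is homogeneous of degree zero about $V_m$. By homogeneity the two incident cutoffs are then defined on all of $K_m$. Finally, set
\begin{align}
 \psi_m:=1-\chi(r_m/r_0),\qquad \chi_\e:=\chi(r/\e).
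\end{align}
We always assume $0<\e\le r_0/2$.

\subsection{Main Difficulties and Methods}

\topic{Reentrant vertices}
In a convex sector the velocity average solves a convolution equation restricted to the sector, and the barriers of \cite{OW} are built for that equation. At a reentrant vertex one part of the sector is hidden from another, so the equation changes. We apply the barriers directly to the kinetic operator. This computation is local and does not involve visibility.

\topic{The tail of the wedge layer}
These barriers give decay $R^{-\beta}$ only for $\beta<\pi/\omega$. To go further one has to extract the harmonic modes $R^{-n\pi/\omega}\sin(n\pi\theta/\omega)$ from a function that satisfies no elliptic equation. We convolve its velocity average with the explicit kernel $\frac1\pi\int_{|X|}^\infty t^{-1}e^{-t}\,\ud t$. The result solves a Poisson equation, and it differs from the velocity average by a term that decays one power faster. Each use of this argument yields one more power of the expansion.

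\topic{Matching}
We arrange the terms common to the interior and wedge expansions in a matrix $H_{m,a,\alpha}$ of harmonic functions of degree $\alpha-a$. Row $a$ is the expansion at $V_m$ of the interior solution of order $\e^a$. Column $\alpha$ is the expansion at infinity of the wedge solution of order $\e^\alpha$. Dirichlet problems in $\Om$ determine the entries with $\alpha>a$, and wedge problems determine the others. The entries with $a>\alpha$ carry the wedge tails back into the polygon. Because of this, the wedge layers can be cut off at a fixed radius, and the balance of errors that leads to \eqref{eq:OW-rate} does not arise.

\topic{Regularity of the data}
The stability estimate loses two powers of $\e$. We recover them by expanding much further for smoothed data and then estimating the extra terms one by one. The term of order $\e^b$ needs only slightly more than $b$ derivatives of the data. This gives the whole range $q<p$.

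\subsection{Main Results}

Let $g\in C^p$ and $0\le q<p$. The approximation constructed in Section~\ref{sec:matching} is
\begin{align}\label{eq:Uapp}
 \Uapp q:=\chi_\e\sum_{a\le q}\e^a\Big[U_a(x,w)+\sum_j\Theta_j\,\Us_{j,a}\Big(s_j,\frac{d_j}\e,w\Big)\Big]+\sum_m\psi_m\sum_{\alpha\le q}\e^\alpha D^q_{m,\alpha}(Y_m,w).
\end{align}
The interior solutions $U_a$ have harmonic velocity averages $\rho_a$. The side layers $\Us_{j,a}$ solve Milne problems and decay exponentially. The wedge layers $D^q_{m,\alpha}$ solve transport problems in $K_m$ and are $O(\jb Y^{\alpha-q})$. Each of these functions is a polynomial in $\ln\e$ whose coefficients are linear in $g$ and independent of $\e$.

\begin{theorem}[Complete $L^\infty$ expansion]\label{thm:main}
Let $\Om$ be any bounded simple polygon, and let $0\le q<p$ be real numbers. There is a constant $C$, depending only on $\Om$, the cutoffs, $p$, and $q$, such that for every $g\in C^p$ the solution of \eqref{eq:model} satisfies
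\begin{align}\label{eq:main}
 \big\|u^\e-\Uapp q\big\|_\infty\le C\e^q\nm g_{C^p}.
\end{align}
\end{theorem}

The leading approximation $\Uapp0$ is easy to describe. Let $e_{j,0}(s)$ be the end state and $\Us_{j,0}(s,\cdot,\cdot)$ the decaying part of the Milne solution with data $g_j(s,\cdot)$. Then $U_0=\rho_0$ is the bounded harmonic function equal to $e_{j,0}$ on each $E_j$. Let $W_{m,0}$ be the bounded solution of $w\cdot\nabla W+\qk W=0$ in $K_m$ whose in-flow data on ray $j$ are the values of $g_j$ at $V_m$. Let $e'$ and $e''$ be the end states of these data on the rays $\theta=0$ and $\theta=\omega_m$. Then
\begin{align}\label{eq:D0}
 D^0_{m,0}=W_{m,0}-\chi(R)\Big[e'+(e''-e')\frac\theta{\omega_m}+\sum_j\Theta_j\,\Us_{j,0}\big(s_j(V_m),-Y\cdot n_j,w\big)\Big],
\end{align}
where the sum is over the two rays. These formulas make sense for $g\in C^0$.

\begin{theorem}[Optimal leading-order rate]\label{thm:leading}
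For every $g\in C^0$ we have $\|u^\e-\Uapp0\|_\infty\to0$. If $\lambda_*\ne1$ and $p>q_0$, then
\begin{align}\label{eq:leading}
 \big\|u^\e-\Uapp0\big\|_\infty\le C\e^{q_0}\nm g_{C^p},\qquad q_0=\min\Big\{1,\ \min_m\frac\pi{\omega_m}\Big\}.
\end{align}
The exponent is optimal. More precisely, $\|u^\e-\Uapp0\|_\infty\ge c\e^{q_0}$ for small $\e$ in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $\lambda_*>1$, $g\in C^p$ with $p>1$, and $\rho_0$ is not constant.
\item $\lambda_*<1$, $g=w\cdot t_j$ on one side $E_j$ ending at a vertex of largest angle, and $g=0$ on the other sides.
\end{enumerate}
In both cases, $\e^{-q_0}\nm{u^\e-\rho_0}_{L^\infty(\Om'\times\Sone)}$ has a positive limit for every disc $\Om'\Subset\Om$.
\end{theorem}

The excluded value $\lambda_*=1$ occurs only when a flat point of a convex polygon has been declared a vertex.

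\begin{corollary}\label{cor:interior}
Let $g\in C^p$. If $0\le q<p$ and $\Om'\Subset\Om$, then
\begin{align}\label{eq:interior}
 \Big\|u^\e-\sum_{a\le q}\e^aU_a\Big\|_{L^\infty(\Om'\times\Sone)}\le C_{\Om'}\e^q\nm g_{C^p}.
\end{align}
If $p>\frac12$, then $\nm{u^\e-\rho_0}_{L^2(\Om\times\Sone)}\le C\e^{1/2}\nm g_{C^p}$.
\end{corollary}

\begin{remark}\label{rem:comparison}
The data in \cite{OW} have the form $g^\e=g^{(0)}+\e g^{(1)}+O(\e^2)$. If $g^{(0)}\in C^p$ and $g^{(1)}\in C^{p-1}$ with $p>2$, then Theorem~\ref{thm:main} and \eqref{eq:stability} give
\begin{align*}
 \big\|u^\e-\Uapp2[g^{(0)}]-\e\,\Uapp1[g^{(1)}]\big\|_\infty\le C\e^2
\end{align*}
on every polygon. This is the accuracy to which those data are prescribed. It is better than \eqref{eq:OW-rate} on every convex polygon, since $\lambda_*\le3$. On the regular $n$-gon, \eqref{eq:OW-rate} gives exponents below $2/(n-2)$, whereas the leading approximation already has exponent $1$.
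\end{remark}

\begin{remark}
In case (2) of Theorem~\ref{thm:leading} the data are smooth on each side and all end states vanish. They are therefore compatible, and $\rho_0=0$. The solution in the bulk is nevertheless of exact order $\e^{\lambda_*}$, which is $\e^{2/3}$ in an L-shaped domain. So no expansion in integer powers of $\e$ is possible on a nonconvex polygon.
\end{remark}

\subsection{Organization of the Paper}

Sections~\ref{sec:stability}--\ref{sec:elliptic} collect what we need about the transport operator, the side layers, and the Laplace equation. Section~\ref{sec:wedge} solves the wedge problem and expands its solutions at infinity. Section~\ref{sec:matching} constructs the terms of \eqref{eq:Uapp}, and Section~\ref{sec:proof} proves the upper bounds. The lower bounds are proved in Appendix~\ref{sec:sharp}.

\section{Transport Well-Posedness and Stability}\label{sec:stability}

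This section follows \cite[Section~2]{OW}. We include the short proofs because we need them on other domains as well. Write $\Kop=\Kop_1=w\cdot\nabla+\qk$. Let $\Sigma$ be a plane domain bounded by finitely many segments, rays, and circular arcs.

\subsection{Characteristics and Comparison}

We call $f$ \emph{admissible} if $f$ and its distributional derivative $w\cdot\nabla f$ are essentially bounded on bounded subsets of $\Sigma\times\Sone$. By Fubini's theorem, such an $f$ is Lipschitz on bounded parts of almost every chord of $\Sigma$ parallel to $w$. It therefore has an in-flow trace, on $\Sigma$ and on every subdomain, and bounds for $f$ pass to these traces. Let $t_-(Y,w)=\inf\{t>0:Y-tw\notin\Sigma\}$. Integration along chords gives
\begin{align}\label{eq:mild}
 f(Y,w)=e^{-t_-}f|_{\gamma_-}(Y-t_-w,w)+\int_0^{t_-}e^{-t}(\pk f+\Kop f)(Y-tw,w)\,\ud t.
\end{align}
On an unbounded domain this holds when $f$ and $\Kop f$ grow at most polynomially. The first term is then zero if $t_-=\infty$.

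\begin{lemma}\label{lem:comparison}
Let $\Sigma$ be bounded. If $f$ is admissible, $\Kop f\ge0$, and $f|_{\gamma_-}\ge0$, then $f\ge0$. For bounded $F$ and $h$ there is a unique admissible solution of $\Kop f=F$, $f|_{\gamma_-}=h$.
\end{lemma}

\begin{proof}
Put $k=1-e^{-\operatorname{diam}\Sigma}<1$, and let $f_*$ be the essential infimum of $f$. If $f_*<0$, then \eqref{eq:mild} gives $f_*\ge kf_*$, which is impossible. With $F,h$ in place of $\Kop f,f|_{\gamma_-}$, the right-hand side of \eqref{eq:mild} is a contraction of $L^\infty$ with constant $k$. Its fixed point is the solution.
\end{proof}

\subsection{Barriers and the Stability Estimate}

For a smooth function $B$ of the position, define the usual second-order corrected function (compare \cite{BLP})
\begin{align}\label{eq:sharp}
 B^\sharp:=B-w\cdot\nabla B+(w\cdot\nabla)^2B,\qquad\text{so that}\qquad \Kop B^\sharp=-\tfrac12\Delta B+(w\cdot\nabla)^3B.
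\end{align}
The identity follows from $\pk(w\cdot\nabla B)=0$ and $\pk(w\cdot\nabla)^2B=\frac12\Delta B$.

\begin{proposition}[Stability estimate]
Every admissible $f$ on $\Om\times\Sone$ satisfies
\begin{align}\label{eq:stability}
 \nm f_\infty\le|f|_{\infty,-}+C\e^{-2}\nm{\Kop_\e f}_\infty.
\end{align}
\end{proposition}

\begin{proof}
In the variable $Y=x/\e$ the operator is $\Kop$, and the domain lies in $\{|Y|<T\}$ with $1\le T\le C/\e$. For $B=\frac12(T^2-|Y|^2)+T+1$ we have $0\le B^\sharp\le3T^2$ and $\Kop B^\sharp=1$. Apply Lemma~\ref{lem:comparison} to $|f|_{\infty,-}+\nm{\Kop_\e f}_\infty B^\sharp\pm f$.
\end{proof}

\section{Interior Solution and Side Layer}\label{sec:outer}

\subsection{The Milne Problem}

Let $X_\kappa$ be the space of functions $F(\eta,w)$ on $(0,\infty)\times\Sone$ with $e^{\kappa\eta}F\in L^\infty$. We use the classical half-space theory \cite{BSS,WG} in the following form, which is proved in \cite[Proposition~3.3]{OW}.

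\begin{proposition}[Milne problem]\label{prop:milne}
Let $0<\kappa<\kappa'<1$, $h\in L^\infty(\{\mu_j>0\})$, and $F\in X_{\kappa'}$. There is a unique pair $\mathcal E_j(h,F)\in\mathbb R$, $\mathfrak M_j(h,F)\in X_\kappa$ whose sum $f$ solves
\begin{align*}
 \mu_j\partial_\eta f+\qk f=F\quad(\eta>0),\qquad f(0,w)=h(w)\quad(\mu_j>0)
\end{align*}
along characteristics. The maps $\mathcal E_j$ and $\mathfrak M_j$ are linear and bounded, and they do not depend on $\kappa$.
\end{proposition}

\subsection{Families of Harmonic Functions}

We need the same recursion in $\Om$, in a sector $K_m$, and in the part of a sector near its apex. In a sector, the sides are the two rays and $r$ is the distance to the apex. A \emph{family} on one of these domains is a pair $(g,\rho)$, where $g$ is in-flow data and $\rho=(\rho_a)$ is a sequence of harmonic functions indexed by an initial segment of $\Lambda$. Define
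\begin{equation}\label{eq:recursion}
\begin{gathered}
 U_a:=\rho_a-w\cdot\nabla U_{a-1},\qquad h_{j,a}:=\mathbf 1_{\{a=0\}}g_j+w\cdot\nabla U_{a-1}|_{E_j},\\
 e_{j,a}:=\mathcal E_j(h_{j,a},-\tau_j\partial_s\Us_{j,a-1}),\qquad \Us_{j,a}:=\mathfrak M_j(h_{j,a},-\tau_j\partial_s\Us_{j,a-1}).
\end{gathered}
\end{equation}
The Milne maps act at fixed $s$. In every application, the derivatives that occur are continuous up to the open sides. The family is \emph{consistent at order $a$} if $\rho_a=e_{j,a}$ on every side. Put
\begin{align}
 \Oc^\e_a[g,\rho]:=U_a+\sum_j\Theta_j\,\Us_{j,a}\Big(s_j,\frac{d_j}\e,w\Big),\qquad \Oc^{\e,N}[g,\rho]:=\sum_{a\le N}\e^a\Oc_a^\e[g,\rho].
\end{align}
All these quantities are linear in the family.

\begin{lemma}\label{lem:family}
Let $(g,\rho)$ be a family and $N\ge0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have $U_a=\sum_{k\ge0}(-w\cdot\nabla)^k\rho_{a-k}$. The values $e_{j,a}(s)\in\mathbb R$ and $\Us_{j,a}(s)\in X_{1/2}$ are fixed bounded linear functions of $\nabla^k\rho_{a-k}(x_j(s))$ for $k\ge1$ and, if $a\in\mathbb N_0$, of $\partial_s^ag_j(s)$.
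\item If the family is consistent at all orders $a\le N$, then $\Oc^{\e,N}|_{\gamma_-}=g$.
\item Let $\gamma\in\mathbb R$, and let $x$ be a point with $r=r(x)\ge\e$. Suppose that, at $x$ and at its feet,
\begin{align*}
 |\nabla^k\rho_a|\le Ar^{\gamma-a-k}\quad(a\le N,\ a+k\le N+1),\qquad |\partial_s^kg_j|\le Ar^{\gamma-k}\quad(k\le N+1).
\end{align*}
Then $|\Oc^{\e,N}|\le CAr^\gamma$ and $|\Kop_\e\Oc^{\e,N}|\le CA\e^Nr^{\gamma-N}$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction from \eqref{eq:recursion}. The Milne maps are bounded and linear, so they commute with $\partial_s$. We use a decreasing sequence of rates $\kappa$ in $(\frac12,1)$.

The in-flow trace of $\Us_{j,a}$ is $h_{j,a}-e_{j,a}$. Hence that of $\Oc_a^\e$ on $E_j$ is $\mathbf 1_{\{a=0\}}g_j+\rho_a-e_{j,a}$, which proves (ii).

For $k\ge1$, the operator $\pk(w\cdot\nabla)^k$ is zero or a multiple of a power of $\Delta$. Thus $\pk U_a=\rho_a$ and $\qk U_a=-w\cdot\nabla U_{a-1}$. On a side layer, $\Kop_\e$ acts as $\e\tau_j\partial_s+\mu_j\partial_\eta+\qk$. Both sums telescope, and
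\begin{align*}
 \Kop_\e\Oc^{\e,N}=\sum_{N-1<a\le N}\e^{a+1}\Big(w\cdot\nabla U_a+\sum_j\Theta_j\tau_j\partial_s\Us_{j,a}\Big)+\sum_{a\le N}\e^{a+1}\sum_j(w\cdot\nabla\Theta_j)\,\Us_{j,a}.
\end{align*}
By (i), a term of the first sum is at most $CAr^\gamma(\e/r)^{a+1}$, and here $a+1>N$. By \eqref{eq:Theta}, a term of the second sum is at most $CAr^\gamma e^{-cr/\e}$. Also $|\e^a\Oc_a^\e|\le CAr^\gamma(\e/r)^a$. This proves (iii).
\end{proof}

\section{Elliptic Estimates near the Vertices}\label{sec:elliptic}

The results of this section are variants of the classical corner theory \cite{Kon}. Fix a sector $K=K_m$, and write $\omega=\omega_m$ and $\lambda=\lambda_m$. We restore the index $m$ when several vertices are involved. Put
\begin{align*}
 Z_n^\pm:=R^{\pm n\lambda}\sin(n\lambda\theta)\quad(n\in\mathbb N),\qquad \uth:=\min\{\theta,\omega-\theta\}.
\end{align*}

\subsection{Harmonic Lifts of Ray Data}

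For $\gamma\in\mathbb R$, let $\Hc^\gamma$ be the space of harmonic functions in $K$ that are finite sums $R^\gamma\sum_k(\ln R)^k\Phi_k(\theta)$ with $\Phi_k\in C^\infty([0,\omega])$. A Cartesian derivative maps $\Hc^\gamma$ to $\Hc^{\gamma-1}$. The elements whose logarithmic degree is below a given bound form a finite-dimensional space. The next lemma is also contained in \cite[Section~4.2]{OW}.

\begin{lemma}\label{lem:lift}
Any two ray functions of the form $R^\gamma P_j(\ln R)$, with $P_j$ polynomials, are the traces of an element of $\Hc^\gamma$. If $|\gamma|\notin\lambda\mathbb N$, this element is unique and its logarithmic degree is at most $\max_j\deg P_j$. If $\gamma=\pm n\lambda$, it is unique up to a multiple of $Z_n^\pm$, and the degree increases by at most one.
\end{lemma}

\begin{proof}
Harmonicity means $\Phi_k''+\gamma^2\Phi_k=-2\gamma(k+1)\Phi_{k+1}-(k+1)(k+2)\Phi_{k+2}$, and the traces prescribe $\Phi_k(0)$ and $\Phi_k(\omega)$. We solve these problems in decreasing order of $k$. If $|\gamma|\notin\lambda\mathbb N$, each has exactly one solution. Otherwise the kernel and cokernel are spanned by $\sin(\gamma\theta)$. Since then $\gamma\ne0$, exactly one choice of the free multiple of $\sin(\gamma\theta)$ in $\Phi_{k+1}$ makes the problem for $\Phi_k$ solvable. Only the multiple in $\Phi_0$ remains free.
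\end{proof}

We fix a linear choice of these lifts. The final construction does not depend on it.

\subsection{Expansion in a Half-Strip}

The following lemma will be used at a vertex and at infinity. For the second use, the source must be allowed to concentrate along the boundary.

\begin{lemma}\label{lem:strip}
Let $\beta>0$ with $\beta\notin\lambda\mathbb N$, and let $c>0$. Suppose that $z(t,\theta)$ is continuous on $[0,\infty)\times[0,\omega]$, that $|z|\le A$, and that
\begin{align*}
 |z(t,0)|+|z(t,\omega)|\le Ae^{-\beta t},\qquad |\Delta z|\le Ae^{-\beta t}\big(1+e^{2t}\exp(-ce^t\uth)\big),
\end{align*}
where $\Delta z$ is taken in distributions. Then there are numbers $|c_n|\le CA$ such that
\begin{align*}
 \Big|z-\sum_{n\lambda<\beta}c_ne^{-n\lambda t}\sin(n\lambda\theta)\Big|\le CAe^{-\beta t}.
\end{align*}
\end{lemma}

\begin{proof}
Extend $F=-\Delta z$ by zero to $t<0$. Since $\int_0^\infty y\,k^2e^{-ky}\,\ud y=1$ for every $k>0$, the hypothesis gives
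\begin{align}\label{eq:strip-source}
 \int_0^\omega\uth\,\operatorname*{ess\,sup}_{|t'-t|\le1}|F(t',\theta)|\,\ud\theta\le CAe^{-\beta t}.
\end{align}
The Dirichlet Green function of the full strip is
\begin{align*}
 \mathsf G(t,\theta,\theta')=\sum_{n\ge1}\frac1{n\pi}e^{-n\lambda|t|}\sin(n\lambda\theta)\sin(n\lambda\theta').
\end{align*}
It is nonnegative. Its integral over $t\in\mathbb R$ is the Green function of $(0,\omega)$, which is at most $\uth'$. The Poisson kernels $\partial_{\theta'}\mathsf G|_{\theta'=0}$ and $-\partial_{\theta'}\mathsf G|_{\theta'=\omega}$ are nonnegative and have total mass one. Define
\begin{align*}
 z_1(t,\theta):=\int_0^\infty\Big\{\int_0^\omega\mathsf G(t-t',\theta,\theta')F(t',\theta')\,\ud\theta'-\Big[\partial_{\theta'}\mathsf G(t-t',\theta,\theta')\,z(t',\theta')\Big]_{\theta'=0}^{\theta'=\omega}\Big\}\ud t'.
\end{align*}
Split $\mathsf G=\mathsf G_<+\mathsf G_>$ according to whether $n\lambda<\beta$ or $n\lambda>\beta$, and let $\lambda'$ be the least $n\lambda$ above $\beta$.

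For $|t|\ge1$ we have $|\mathsf G_>|\le C\uth'e^{-\lambda'|t|}$ and $|\partial_{\theta'}\mathsf G_>|\le Ce^{-\lambda'|t|}$. For $|t|\le1$ we write $\mathsf G_>=\mathsf G-\mathsf G_<$ and use the integral bounds above, together with $|\mathsf G_<|\le C\uth'$ and $|\partial_{\theta'}\mathsf G_<|\le C$. By \eqref{eq:strip-source}, the contribution of $\mathsf G_>$ to $z_1$ is at most
\begin{align*}
 CA\Big(e^{-\beta t}+\int_0^\infty e^{-\lambda'|t-t'|}e^{-\beta t'}\,\ud t'\Big)\le CAe^{-\beta t}.
\end{align*}
Each term of $\mathsf G_<$ contributes $\sin(n\lambda\theta)\int_0^\infty e^{-n\lambda|t-t'|}y_n(t')\,\ud t'$ with $|y_n(t')|\le CAe^{-\beta t'}$. Since $n\lambda<\beta$, this integral equals $e^{-n\lambda t}\int_0^\infty e^{n\lambda t'}y_n(t')\,\ud t'+O(Ae^{-\beta t})$. So $z_1$ has the required expansion.

Finally, $z-z_1$ is harmonic for $t>0$, is bounded by $CA$, and vanishes on both long sides. It is therefore a series in $e^{-n\lambda t}\sin(n\lambda\theta)$ with coefficients bounded by $CA$, and it has the required expansion too.
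\end{proof}

\subsection{Dirichlet Problem with a Prescribed Singular Part}

For noninteger $\sigma>0$, let $\Cc^\sigma(\Om)$ be the space with norm
\begin{align*}
 \nm f_{C^\sigma(\overline\Om\cap\{r\ge r_0\})}+\max_m\sup_{0<t\le2r_0}t^{-\sigma}\nm{f(V_m+t\,\cdot)}_{C^\sigma(\overline{K_m}\cap\{1\le R\le2\})}.
\end{align*}
Define $\Cc^\sigma(E_j)$ in the same way, allowing values in a Banach space. Elements of $\Cc^\sigma$ satisfy $|\nabla^kf|\le Cr^{\sigma-k}$ for $k<\sigma$. The spaces decrease as $\sigma$ increases, and a derivative maps $\Cc^\sigma$ to $\Cc^{\sigma-1}$ when $\sigma>1$. A $C^\sigma$ function on a closed side belongs to $\Cc^\sigma$ once its two endpoint Taylor polynomials, multiplied by $\psi_m$, have been subtracted. When an element of $\Hc_m^\gamma$ is used in $\Om$, it is evaluated at $x-V_m$. With this convention, $\psi_m\Hc_m^\gamma\subset\Cc^\sigma(\Om)$ for $\gamma>\sigma$.

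\begin{proposition}\label{prop:dirichlet}
Let $\sigma>0$ lie outside $\mathbb N$ and outside every $\lambda_m\mathbb N$. Let $H^{\rm sing}=\sum_m\psi_mH_m$, where $H_m$ is a finite sum of elements of the spaces $\Hc_m^\gamma$. Suppose that $e_j-H^{\rm sing}|_{E_j}\in\Cc^\sigma(E_j)$ for all $j$. Then there is a unique harmonic function $\rho$ with $\rho=e_j$ on $E_j$ and $\rho-H^{\rm sing}\in C(\overline\Om)$. Moreover, there are numbers $c_{m,n}$ such that
\begin{align}\label{eq:dirichlet}
 \rho-H^{\rm sing}-\sum_m\psi_m\sum_{n\lambda_m<\sigma}c_{m,n}Z^+_{m,n}\in\Cc^\sigma(\Om).
\end{align}
If the $H_m$ range over fixed finite-dimensional spaces, then $c_{m,n}$ and the remainder \eqref{eq:dirichlet} are bounded linear functions of the $H_m$ and of $e_j-H^{\rm sing}|_{E_j}$.
\end{proposition}

\begin{proof}
The function $z=\rho-H^{\rm sing}$ must solve a Poisson equation whose source is smooth and vanishes for $r<r_0$. Its boundary values are continuous on $\partial\Om$ and are $O(r^\sigma)$. This problem has a unique solution in $C(\overline\Om)$, and the maximum principle bounds it. Lemma~\ref{lem:strip}, with $t=\ln(r_0/r_m)$ and $\beta=\sigma$, gives the $c_{m,n}$ and shows that the function in \eqref{eq:dirichlet} is $O(r^\sigma)$.

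We now use the local Schauder estimate. For a harmonic function in a half-disc, it bounds the $C^\sigma$ norm on a smaller half-disc by the supremum plus the $C^\sigma$ norm on the flat boundary. It holds for every noninteger $\sigma>0$, as one sees by subtracting a Poisson integral and reflecting. Apply this estimate and the interior estimate to the remainder on rescaled annuli around $V_m$, and to $\rho$ away from the vertices. This gives \eqref{eq:dirichlet}. Every step is linear and bounded.
\end{proof}

\section{Wedge Layer}\label{sec:wedge}

We keep the sector $K$ of Section~\ref{sec:elliptic}, with any opening $0<\omega<2\pi$. For $Y\in\mathbb R^2$ put $d(Y)=\dist(Y,\partial K)$. In $K$ we have $d\ge cR\uth$.

\subsection{Well-Posedness at Every Angle}

\begin{proposition}[Well-posedness of the wedge problem]\label{prop:wedge}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
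\item Let $\Sigma$ be $K$ or $K\cap\{R>R_0\}$. If $f$ is admissible on $\Sigma$, $\Kop f\ge0$, $f|_{\gamma_-}\ge0$, and $f\ge-C\jb Y^s$ for some $s<\lambda$, then $f\ge0$.
\item Let $|s|<\lambda$, $|F|\le A\jb Y^{s-2}$, and $|h|\le A\jb Y^s$. Then the problem $\Kop f=F$ in $K$, $f|_{\gamma_-}=h$, has an admissible solution with $|f|\le CA\jb Y^s$. It is the only solution that is $O(\jb Y^{s'})$ for some $s'<\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1: the barrier}
Let $|s|<k<\lambda$ and $\ell_0\ge1$, and let $e_{\rm bis}$ be the unit bisector of $K$. Let $(\varrho,\vartheta)$ be the polar coordinates of $Y+\ell_0e_{\rm bis}$, with $\vartheta$ measured from $e_{\rm bis}$. Adding $\ell_0e_{\rm bis}$ to $Y$ decreases its angle with $e_{\rm bis}$. Hence, on $\overline K$,
\begin{align*}
 |\vartheta|\le\frac\omega2,\qquad \varrho^2\ge\Big(1-\Big|\cos\frac\omega2\Big|\Big)(R^2+\ell_0^2).
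\end{align*}
As in \cite[Lemma~6.2]{OW}, take $B_s=\varrho^s\cos(k\vartheta)$. Since $k\omega<\pi$, we have
\begin{align*}
 B_s\ge c\varrho^s,\qquad -\Delta B_s=(k^2-s^2)\varrho^{s-2}\cos(k\vartheta)\ge c\varrho^{s-2},\qquad |\nabla^iB_s|\le C\varrho^{s-i}\quad(i\le3),
\end{align*}
with constants independent of $\ell_0$. We fix $\ell_0$ large. Then \eqref{eq:sharp} gives
\begin{align}\label{eq:barrier}
 c\jb Y^s\le B_s^\sharp\le C\jb Y^s,\qquad \Kop B_s^\sharp\ge c\jb Y^{s-2}.
\end{align}

\step{Step 2: comparison}
Choose $s'$ with $\max\{s,0\}<s'<\lambda$. For $\iota>0$, the function $f+\iota B_{s'}^\sharp$ is nonnegative for large $R$. Lemma~\ref{lem:comparison} on $\Sigma\cap\{R<T\}$, with $T$ large, shows that it is nonnegative everywhere. Letting $\iota\to0$ proves (i) and the uniqueness in (ii).

\step{Step 3: existence}
By linearity we may assume $F,h\ge0$. Let $f_T$ solve the problem in $K\cap\{R<T\}$ with zero in-flow on the arc. By Lemma~\ref{lem:comparison} and \eqref{eq:barrier}, $f_T$ increases with $T$ and $0\le f_T\le CAB_s^\sharp$. Monotone convergence in \eqref{eq:mild} shows that the limit is a solution.
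\end{proof}

\subsection{The Tail of a Wedge Layer}

The next result gains one power of decay and identifies the obstruction to doing so.

\begin{proposition}[Extraction of the tail]\label{prop:tail}
Let $\beta\ge0$ with $\beta+1\notin\lambda\mathbb N$. Suppose that $f$ is admissible on $K$ and
\begin{align*}
 |f|\le A\jb Y^{-\beta},\qquad |\Kop f|\le A\jb Y^{-\beta-3},\qquad \big|f|_{\gamma_-}\big|\le A\jb Y^{-\beta-1}.
\end{align*}
Then there are numbers $|c_n|\le CA$ such that
\begin{align}\label{eq:tail}
 \Big|f-\chi(R)\sum_{\beta\le n\lambda<\beta+1}c_nZ_n^-\Big|\le CA\jb Y^{-\beta-1}\qquad\text{in }K\times\Sone.
\end{align}
\end{proposition}

\begin{proof}
We may take $A=1$.

\step{Step 1: smallness near the rays}
We claim that
\begin{align}\label{eq:near-ray}
 |f(Y,w)|\le C\jb Y^{-\beta-1}(1+d(Y)).
\end{align}
This follows from the hypothesis unless $R$ is large and $d(Y)/R$ is small. In that case let $Y_0$ be the boundary point nearest to $Y$. Let $\Sigma\subset K$ be the half-disc with center $Y_0$ and radius $T=c|Y_0|\ge1$, where $c<\frac12$ depends only on $\omega$. In tangential and inward normal coordinates $(\xi,\eta)$ centered at $Y_0$, put
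\begin{align*}
 B=\frac{\xi^2-2\eta^2}{T^2}+\frac{3\eta}T.
\end{align*}
Then $B\ge0$ in $\Sigma$, and $B=1+3\frac\eta T(1-\frac\eta T)\ge1$ on the arc. Also $\Kop B^\sharp=T^{-2}$ and $|B^\sharp-B|\le9/T$. So $B^\sharp+10/T$ is at least $1$ on the arc and at least $1/T$ on the flat part. Lemma~\ref{lem:comparison} gives $|f|\le CT^{-\beta}(B^\sharp+10/T)$ in $\Sigma$. Restricting to $|\xi|\le1$ proves \eqref{eq:near-ray}.

\step{Step 2: the mean-value defect}
Let $\rho=\pk f$ in $K$ and $\rho=0$ outside $K$. Define on $\mathbb R^2$
\begin{align*}
 \mathsf q(X):=\frac{e^{-|X|}}{2\pi|X|},\qquad S:=\rho-\mathsf q*\rho.
\end{align*}
In polar coordinates, $\mathsf q*\rho(Y)=\int_{\Sone}\int_0^\infty e^{-t}\rho(Y-tw)\,\ud t\,\ud\nu$. Averaging \eqref{eq:mild}, we find for $Y\in K$ that
\begin{align*}
 S(Y)=\int_{\Sone}\Big\{e^{-t_-}f|_{\gamma_-}(Y-t_-w,w)+\int_0^{t_-}e^{-t}\Kop f(Y-tw,w)\,\ud t-\int_{t_-}^\infty e^{-t}\rho(Y-tw)\,\ud t\Big\}\ud\nu.
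\end{align*}
The last integral accounts for lines that enter a nonconvex sector a second time. We have $t_-\ge d(Y)$ and $\jb{Y-tw}^{-1}\le C(1+t)\jb Y^{-1}$. For $t\ge d(Y)$ we also have $d(Y-tw)\le2t$, so \eqref{eq:near-ray} gives $|\rho(Y-tw)|\le C(1+t)^{\beta+2}\jb Y^{-\beta-1}$. Therefore
\begin{align}\label{eq:defect}
 |S(Y)|\le C\jb Y^{-\beta-1}\big(e^{-d(Y)/2}+\jb Y^{-2}\big).
\end{align}
The same bound holds outside $K$. There $S=-\mathsf q*\rho$, and only $t\ge d(Y)$ contributes.

\step{Step 3: reduction to a Poisson equation}
Set
\begin{align*}
 \mathsf k(X):=\frac1{2\pi}\int_{|X|}^\infty\frac{e^{-t}}t\,\ud t,\qquad \phi:=2\,\mathsf k*\rho.
\end{align*}
Both $\mathsf q$ and $\mathsf k$ are integrable against every polynomial weight. Direct differentiation gives $-\Delta\mathsf k=\delta_0-\mathsf q$. With $J=(1+|\xi|^2)^{1/2}$ for $\xi\in\mathbb R^2$, the Fourier transforms are
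\begin{align*}
 \widehat{\mathsf q}(\xi)=\int_{\Sone}\frac{\ud\nu}{1+i\xi\cdot w}=\frac1J,\qquad \widehat{\mathsf k}(\xi)=\frac{1-\widehat{\mathsf q}}{|\xi|^2}=\frac1{J(J+1)}.
\end{align*}
It follows that
\begin{align*}
 (1+\widehat{\mathsf q}-\widehat{\mathsf k})(1-\widehat{\mathsf q})=\frac{J+2}{J+1}\cdot\frac{J-1}J=1-2\widehat{\mathsf k}.
\end{align*}
This is an identity between Fourier transforms of finite measures, so we may convolve those measures with the bounded function $\rho$. We obtain
\begin{align}\label{eq:poisson}
 -\Delta\phi=2S,\qquad \rho-\phi=S+(\mathsf q-\mathsf k)*S.
\end{align}
By \eqref{eq:defect}, the second identity gives $|\rho-\phi|\le C\jb Y^{-\beta-1}$. The function $\phi$ is continuous, and \eqref{eq:near-ray} gives
\begin{align}\label{eq:phi}
 |\phi(Y)|\le C\jb Y^{-\beta-1}(1+d(Y)).
\end{align}

\step{Step 4: conclusion}
Regard $\phi$ on $\overline K\cap\{R\ge1\}$ as a function of $t=\ln R$ and $\theta$. Its Laplacian in these variables is $-2R^2S$. By \eqref{eq:defect}, \eqref{eq:phi}, and $d\ge cR\uth$, Lemma~\ref{lem:strip} applies with exponent $\beta+1$. Thus $\phi=\sum_{n\lambda<\beta+1}c_nZ_n^-+O(R^{-\beta-1})$. The coefficients with $n\lambda<\beta$ vanish because $\phi=O(R^{-\beta})$.

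Let $Z=\chi(R)\sum c_nZ_n^-$. Then $Z$ vanishes on the rays, and $|\rho-Z|+|\nabla Z|\le C\jb Y^{-\beta-1}$ in $K$. Hence
\begin{align*}
 (w\cdot\nabla+1)(f-Z)=\Kop f+(\rho-Z)-w\cdot\nabla Z=O(\jb Y^{-\beta-1}),
\end{align*}
and the in-flow trace of $f-Z$ obeys the same bound. Integration along backward characteristics gives \eqref{eq:tail}.
\end{proof}

\begin{remark}
Suppose the data in Proposition~\ref{prop:wedge} decay faster than every power. Taking $\beta$ slightly below $\lambda$ in \eqref{eq:tail}, we get $f=c_1R^{-\pi/\omega}\sin(\pi\theta/\omega)+o(R^{-\pi/\omega})$. So the decay estimate holds at the endpoint exponent $\pi/\omega$, which is excluded in \cite[Proposition~6.4]{OW}.
\end{remark}

\subsection{Wedge Solutions with Prescribed Growth}

\begin{definition}\label{def:column}
Let $\alpha\in\Lambda$. A family $(G,H)$ on $K$ has \emph{degree $\alpha$} if $H_a\in\Hc^{\alpha-a}$ for each $a$, and $G=R^\alpha G_j(w)$ on ray $j$ with $G_j\in L^\infty(\{\mu_j>0\})$. It is a \emph{column} if it is defined and consistent at every order $a\in\Lambda$. For a column and $q\ge0$, put
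\begin{align*}
 M^q:=\chi(R)\,\Oc^{1,q}[G,H].
\end{align*}
An admissible function $W$ is a \emph{wedge solution with expansion} $(G,H)$ if
\begin{align}\label{eq:wedge-solution}
 \Kop W=0,\qquad W|_{\gamma_-}=G,\qquad |W-M^q|\le C_q\jb Y^{\alpha-q}\quad\text{for every }q\ge0.
\end{align}
\end{definition}

For a family of degree $\alpha$, Lemma~\ref{lem:family}(i) shows that $e_{j,a}$ is $R^{\alpha-a}$ times a polynomial in $\ln R$. It depends only on $G$ and on $H_{a-1},H_{a-2},\dots$. By Lemma~\ref{lem:lift}, a consistent family of degree $\alpha$ can therefore always be continued to a column. Every column satisfies
\begin{align}\label{eq:M}
 M^q|_{\gamma_-}=\chi(R)G,\qquad |\Kop M^q|+|M^{q'}-M^q|\le C\jb Y^{\alpha-q}\quad(q'\ge q).
\end{align}
Indeed, $M^q=M^{q+\iota}$ for small $\iota>0$, and $R^\iota$ dominates the logarithms for $R\ge1$. The bound for $\Kop M^q$ is then Lemma~\ref{lem:family}(iii) with $\e=1$, $\gamma=\alpha+\iota$, and $N=q+\iota$, since $\chi'$ has compact support. The other two assertions follow from parts (ii) and (i) of that lemma.

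\begin{proposition}[Complete expansion of wedge solutions]\label{prop:column}
Let $(G,(H_a)_{a<\alpha})$ be a family of degree $\alpha$ that is consistent at all orders $a<\alpha$. Exactly one continuation of it to a column is the expansion of a wedge solution $W$, and $W$ is unique. Both depend linearly on the given family. If the logarithmic degrees of the given $H_a$ are bounded, then each new $H_a$ lies in a fixed finite-dimensional space, and its norm and the constants $C_q$ are bounded by multiples of the norm of the given family.
\end{proposition}

\begin{proof}
Choose $\beta\in(0,\frac12)$ such that $\beta+k\notin\lambda\mathbb N$ for all $k\in\mathbb N_0$, and put $N_k=\alpha+\beta+k$.

\step{Step 1: construction of $W$}
Continue the family to a column using the fixed lifts. By \eqref{eq:M} and Proposition~\ref{prop:wedge} with $s=-\beta$, there is $f=O(\jb Y^{-\beta})$ with $\Kop f=-\Kop M^{N_3}$ and $f|_{\gamma_-}=(1-\chi(R))G$. Set $W=M^{N_3}+f$. This function solves the equation and the boundary condition in \eqref{eq:wedge-solution}, and it stays fixed from now on. By \eqref{eq:M}, the estimate
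\begin{align}\label{eq:induction}
 |W-M^{N_k}|\le C\jb Y^{-\beta-k}
\end{align}
holds for $k=0$.

\step{Step 2: correction of the column}
Suppose that \eqref{eq:induction} holds for some $k$ and some column. By \eqref{eq:M}, the function $W-M^{N_{k+3}}$ satisfies the hypotheses of Proposition~\ref{prop:tail} with exponent $\beta+k$. Using \eqref{eq:M} again, we obtain
\begin{align*}
 W-M^{N_{k+1}}=\chi(R)\sum_{\beta+k<n\lambda<\beta+k+1}c_nZ_n^-+O(\jb Y^{-\beta-k-1}).
\end{align*}
For each $n$ in this sum, add $c_nZ_n^-$ to $H_{\alpha+n\lambda}$. The modified indices belong to $\Lambda$ and lie strictly between $N_k$ and $N_{k+1}=N_k+1$. By Lemma~\ref{lem:family}(i), the quantities $e_{j,a}$, $\Us_{j,a}$, and $U_a-H_a$ are unchanged for $a\le N_{k+1}$. Since $Z_n^-$ vanishes on the rays, the family is still consistent at these orders, and $M^{N_{k+1}}$ increases by exactly the displayed sum. Discard the entries with $a>N_{k+1}$ and continue the family again. The new column satisfies \eqref{eq:induction} with $k+1$.

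The entries with $a\le N_k$ do not change after stage $k$, so the process defines a limiting column. It satisfies \eqref{eq:induction} for every $k$, and hence \eqref{eq:wedge-solution} by \eqref{eq:M}. Each entry and each estimate is reached after finitely many bounded linear operations. This gives the quantitative statement.

\step{Step 3: uniqueness}
Let $(W,H)$ and $(W',H')$ be two solutions. Lemma~\ref{lem:lift} with $\gamma=0$ gives $H_\alpha=H'_\alpha$. By \eqref{eq:wedge-solution} with $q=\alpha$, the difference $W-W'$ is bounded, so it vanishes by Proposition~\ref{prop:wedge}. Suppose $a$ is the first index with $H_a\ne H_a'$. Taking $q=a+\iota$ with $\iota$ small gives $H_a-H'_a=O(R^{\alpha-a-\iota})$ at infinity. This is impossible for a nonzero element of $\Hc^{\alpha-a}$.
\end{proof}

\section{Wedge Matching and Construction of the Approximate Solution}\label{sec:matching}

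\subsection{Rescaling}

For $\ell\in\mathbb R$ and $H\in\Hc^\gamma$, put $T_\ell H(Y)=e^{-\gamma\ell}H(e^\ell Y)$. This replaces $\ln R$ by $\ln R+\ell$. Thus $T_\ell H$ is a polynomial in $\ell$, the inverse of $T_\ell$ is $T_{-\ell}$, and $T_\ell$ commutes with derivatives. Let $(G,H)$ be a family of degree $\alpha$. By Lemma~\ref{lem:family}(i), the family $(G,T_\ell H)$ is consistent at the same orders as $(G,H)$, and
\begin{align}\label{eq:rescale}
 \e^a\Oc_a^\e[G,H](\e Y,w)=\e^\alpha\Oc_a^1[G,T_\ell H](Y,w)\qquad\text{when }\ell=\ln\e.
\end{align}

\subsection{Construction of the Matched Terms}

Let $g\in C^p$ and $\alpha<p$. If $\alpha\in\mathbb N_0$, let $G_{m,\alpha}$ be given on ray $j$ of $K_m$ by the term of degree $\alpha$ in the Taylor expansion of $g_j$ at $V_m$. Otherwise put $G_{m,\alpha}=0$.

\begin{proposition}[Matching]\label{prop:matching}
Let $p>0$ with $p\notin\Lambda$, and let $g\in C^p$ and $\ell\in\mathbb R$. There are unique functions $\rho_a$ $(a<p)$, $W_{m,\alpha}$ $(\alpha<p)$, and $H_{m,a,\alpha}\in\Hc_m^{\alpha-a}$ $(a\in\Lambda,\ \alpha<p)$ with the following properties.
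\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=*]
\item The pair $(g,\rho)$ is a family on $\Om$ that is consistent at all orders $a<p$.
\item For $a<p$, we have $\rho_a-\sum_m\psi_m\sum_{\alpha<p}H_{m,a,\alpha}\in\Cc^{p-a}(\Om)$.
\item For $\alpha<p$, the pair $(G_{m,\alpha},T_\ell H_{m,\cdot,\alpha})$ is a column, and $W_{m,\alpha}$ is a wedge solution with this expansion.
\end{enumerate}
These functions are polynomials in $\ell$ whose coefficients are linear in $g$. Their degrees in $\ell$ and the logarithmic degree of each $H_{m,a,\alpha}$ are bounded independently of $g$. The norms of the $H_{m,a,\alpha}$, the norms in \textup{(M2)}, and the constants in \eqref{eq:wedge-solution} are each at most $C\jb\ell^L\nm g_{C^p}$. None of the functions depends on $p$.
\end{proposition}

\begin{proof}
By row $a$ we mean $\rho_a$ together with all $H_{m,a,\alpha}$, $\alpha<p$. By column $\alpha$ we mean all $W_{m,\alpha}$ and $H_{m,a,\alpha}$, $a\in\Lambda$. Let $b\in\Lambda$ with $b<p$. Suppose that the rows and columns with index below $b$ have been constructed and satisfy (M1)--(M3). We construct column $b$ and then row $b$. Since $p\notin\Lambda$, no number $p-a$ lies in $\mathbb N$ or in $\lambda_m\mathbb N$.

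\step{Step 1: expansion of the end states}
Let $a\le b$. The end state $e_{j,a}$ of $(g,\rho)$ involves only rows of index at most $a-1$, so it is known. The same is true of the end state $e^{m,\alpha}_{j,a}$ of $(G_{m,\alpha},H_{m,\cdot,\alpha})$ for each $\alpha<p$. Insert (M2) and the Taylor expansion of $g$ into Lemma~\ref{lem:family}(i). This gives
\begin{align}\label{eq:end-state}
 e_{j,a}-\sum_m\psi_m\sum_{\alpha<p}e^{m,\alpha}_{j,a}\in\Cc^{p-a}(E_j),
\end{align}
where $m$ runs over the two endpoints of $E_j$. If $a<b$, then $e_{j,a}=\rho_a|_{E_j}$. Comparing with (M2), we find that $\sum_{\alpha<p}(H_{m,a,\alpha}-e^{m,\alpha}_{j,a})=O(r^{p-a})$ on $E_j$ near $V_m$. Each summand is $r^{\alpha-a}$ times a polynomial in $\ln r$, and $\alpha<p$. Hence each summand vanishes. In other words, $(G_{m,\alpha},H_{m,\cdot,\alpha})$ is consistent at all orders below $b$, for every $\alpha<p$.

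\step{Step 2: column $b$}
By Step~1, Proposition~\ref{prop:column} applies to $(G_{m,b},(T_\ell H_{m,a,b})_{a<b})$. It gives $W_{m,b}$ and, after applying $T_{-\ell}$, the entries $H_{m,a,b}$ with $a\ge b$. Thus (M3) holds for $\alpha=b$.

\step{Step 3: row $b$}
The entries $H_{m,b,\alpha}$ with $\alpha\le b$ are now known. They belong to columns, so their ray traces are $e^{m,\alpha}_{j,b}$. For $b<\alpha<p$, let $H_{m,b,\alpha}$ be provisionally the fixed lift of $e^{m,\alpha}_{j,b}$. By \eqref{eq:end-state}, Proposition~\ref{prop:dirichlet} applies with
\begin{align*}
 \sigma=p-b,\qquad e_j=e_{j,b},\qquad H_m=\sum_{\alpha<p}H_{m,b,\alpha}.
\end{align*}
Let $\rho_b$ be the resulting solution. For each $n$ with $n\lambda_m<p-b$, add $c_{m,n}Z^+_{m,n}$ to $H_{m,b,b+n\lambda_m}$. This does not affect any column already constructed, and (M1) and (M2) now hold for $a=b$.

\step{Step 4: uniqueness and dependence on the data}
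Given the earlier rows, column $b$ is unique by Proposition~\ref{prop:column}. Two candidates for $\rho_b$ have the same boundary values and the same entries with $\alpha\le b$. By (M2), their difference tends to zero at each vertex, so it vanishes by the maximum principle. Then (M2) determines the rest of the row.

The construction consists of finitely many bounded linear maps independent of $\ell$, and of the maps $T_{\pm\ell}$. Applying the former to each coefficient of a polynomial in $\ell$ gives the polynomial dependence and the bounds. Finally, let $0<p'<p$ with $p'\notin\Lambda$. The functions constructed for $p$ also satisfy (M1)--(M3) for $p'$, because $\psi_mH_{m,a,\alpha}\in\Cc^{p'-a}$ when $a<p'<\alpha$. By uniqueness they are the functions constructed for $p'$.
\end{proof}

\subsection{The Approximate Solution on the Polygon}

Let $g\in C^p$ and $0\le q<p$. After decreasing $p$ slightly, we may assume $p\notin\Lambda$. Apply Proposition~\ref{prop:matching} with $\ell=\ln\e$. Let $U_a$ and $\Us_{j,a}$ be given by \eqref{eq:recursion} for the family $(g,\rho)$, and define the wedge layers by
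\begin{align}\label{eq:D}
 D^q_{m,\alpha}:=W_{m,\alpha}-\chi(R)\,\Oc^{1,q}[G_{m,\alpha},T_\ell H_{m,\cdot,\alpha}].
\end{align}
This completes the definition \eqref{eq:Uapp}. By \eqref{eq:wedge-solution} and \eqref{eq:M}, for every $\iota>0$,
\begin{align}\label{eq:D-bound}
 |D^q_{m,\alpha}|+|\Kop D^q_{m,\alpha}|\le C|\ln\e|^L\nm g_{C^{\alpha+\iota}}\jb Y^{\alpha-q}.
\end{align}
The entry $H_{m,0,0}$ has constant ray traces, so it is affine in $\theta$. Hence $\rho_0$ and $W_{m,0}$ are bounded, and $\Uapp0$ has the form described around \eqref{eq:D0}.

Write $C_{m,a,\alpha}:=\e^a\Oc^\e_a[G_{m,\alpha},H_{m,\cdot,\alpha}](x-V_m,w)$ for the terms common to the two expansions. By \eqref{eq:rescale},
\begin{align}\label{eq:composite}
 \Uapp q=\chi_\e\Oc^{\e,q}[g,\rho]+\sum_m\psi_m\Big(\sum_{\alpha\le q}\e^\alpha W_{m,\alpha}(Y_m,w)-\chi_\e\sum_{a,\alpha\le q}C_{m,a,\alpha}\Big).
\end{align}
Grouping the terms by their largest index, we get $\Uapp q=\sum_{b\le q}I_b[g]$, where
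\begin{align}\label{eq:increment}
 I_b[g]:=\chi_\e\Big(\e^b\Oc_b^\e[g,\rho]-\sum_m\psi_m\sum_{\alpha<b}C_{m,b,\alpha}\Big)+\e^b\sum_m\psi_mD^b_{m,b}(Y_m,w).
\end{align}

\begin{lemma}[Size of one order]\label{lem:increment}
For $b\in\Lambda$ and $\iota>0$,
\begin{align*}
 \nm{I_b[g]}_\infty\le C\e^b|\ln\e|^L\nm g_{C^{b+\iota}}.
\end{align*}
If $b=q_0$ and $\lambda_*\ne1$, this holds with $L=0$.
\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:matching} with $p\in(b,b+\iota)$ smaller than the successor of $b$ in $\Lambda$. The last term of \eqref{eq:increment} is bounded by \eqref{eq:D-bound}. Where $r\ge r_0$, each term in the bracket obeys the required bound by Lemma~\ref{lem:family}(i). Where $\e\le r_m\le r_0$, the same lemma, (M2), and Taylor's formula show that the bracket equals
\begin{align*}
 C_{m,b,b}+O\big(\e^b|\ln\e|^Lr_m^{p-b}\nm g_{C^p}\big).
\end{align*}
The function $\e^{-b}C_{m,b,b}$ is built from $\nabla^kH_{m,b-k,b}\in\Hc_m^0$ and, for integer $b$, from the constant $\partial_s^bG_{m,b}$. It therefore grows at most like a power of $|\ln r_m|\le|\ln\e|$. This proves the estimate.

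Now let $b=q_0$ and $\lambda_*\ne1$. We claim that the four entries with $a,\alpha\in\{0,q_0\}$ contain no logarithm. We have seen this for $H_{m,0,0}$. If $q_0<1$, the other three have zero ray traces, so each is zero or a multiple of some $Z^\pm_{m,n}$. If $q_0=1<\lambda_*$, their traces are successively found to be pure powers of degree $1$, $-1$, and $0$. None of these degrees is resonant, so Lemma~\ref{lem:lift} proves the claim. Thus $T_\ell$ fixes the four entries. By the construction, $\rho_0$, $\rho_{q_0}$, $W_{m,0}$, $W_{m,q_0}$, and the four entries are independent of $\ell$. No logarithm then enters the argument above.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity} Diffusive Limit}\label{sec:proof}

\subsection{Source, Trace, and Remainder Estimates}

\begin{proposition}\label{prop:residual}
For $N\ge0$ and $g\in C^{N+2}$,
\begin{align}\label{eq:residual}
 \big\|u^\e-\Uapp N\big\|_\infty\le C\e^{N-2}|\ln\e|^L\nm g_{C^{N+2}}.
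\end{align}
\end{proposition}

\begin{proof}
Use Proposition~\ref{prop:matching} with $p\in(N+1,N+2)\setminus\Lambda$, and write $A=C|\ln\e|^L\nm g_{C^{N+2}}$. For $a\le N$, the functions $U_a$ and $\Us_{j,a}$ are $C^1$ in $x$ and $s$ away from the vertices, and the Milne equation bounds $\mu_j\partial_\eta\Us_{j,a}$. Hence $\Uapp N$ is admissible. By \eqref{eq:stability}, it suffices to bound $\Kop_\e\Uapp N$ and $g-\Uapp N|_{\gamma_-}$ by $A\e^N$.

\step{Step 1: the source near a vertex}
In $\{r_m<r_0\}$, consider the family
\begin{align*}
 \widetilde g:=g-\sum_{\alpha\le N}G_{m,\alpha},\qquad \widetilde\rho_a:=\rho_a-\sum_{\alpha\le N}H_{m,a,\alpha}\quad(a\le N).
\end{align*}
By (M2), $\widetilde\rho_a$ is the sum of an element of $\Cc^{p-a}$ and of finitely many entries of degree greater than $N-a$. Together with Taylor's formula, this verifies the hypothesis of Lemma~\ref{lem:family}(iii) with $\gamma=N$. So $\widetilde\Oc:=\Oc^{\e,N}[\widetilde g,\widetilde\rho]$ satisfies $|\widetilde\Oc|\le Ar^N$ and $|\Kop_\e\widetilde\Oc|\le A\e^N$ for $r\ge\e$. In this region \eqref{eq:composite} reads
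\begin{align*}
 \Uapp N=\sum_{\alpha\le N}\e^\alpha W_{m,\alpha}(Y_m,w)+\chi_\e\widetilde\Oc.
\end{align*}
The sum solves the transport equation exactly. Therefore $\Kop_\e\Uapp N=\chi_\e\Kop_\e\widetilde\Oc+\e(w\cdot\nabla\chi_\e)\widetilde\Oc$. Since $\e\nabla\chi_\e$ is bounded and supported in $\{\e\le r\le2\e\}$, both terms are at most $A\e^N$.

\step{Step 2: the source away from the vertices}
In $\{r\ge r_0\}$ we have $\chi_\e=1$, and \eqref{eq:Uapp} gives
\begin{align*}
 \Kop_\e\Uapp N=\Kop_\e\Oc^{\e,N}[g,\rho]+\sum_m\sum_{\alpha\le N}\e^\alpha\Big(\psi_m\Kop D^N_{m,\alpha}+\e(w\cdot\nabla\psi_m)D^N_{m,\alpha}\Big).
\end{align*}
The first term is at most $A\e^N$ by Lemma~\ref{lem:family}(iii). The others obey the same bound by \eqref{eq:D-bound}, because $|Y_m|\ge r_0/\e$.

\step{Step 3: the in-flow trace}
By (M1), (M3), and Lemma~\ref{lem:family}(ii), the trace of $\Uapp N$ is $\chi_\e g+\sum_m\psi_m(1-\chi_\e)\sum_{\alpha\le N}G_{m,\alpha}$. It equals $g$ where $r\ge2\e$. Where $r_m<2\e$ it differs from $g$ by $(1-\chi_\e)\widetilde g$, which is at most $A\e^N$.
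\end{proof}

\subsection{Proof of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $p\notin\Lambda$ and $\nm g_{C^p}=1$.

\step{Step 1: smoothing}
Extend each $g_j$ beyond $[0,L_j]$ by its endpoint Taylor polynomials. Convolve it in $s$, at scale $\delta\le1$, with a smooth compactly supported kernel of integral one whose moments of orders $1,\dots,\lfloor p\rfloor$ vanish. The resulting data $g^\delta$ satisfy
\begin{align}\label{eq:smoothing}
 \|g-g^\delta\|_{C^t}\le C\delta^{p-t}\quad(0\le t\le p),\qquad \|g^\delta\|_{C^t}\le C_t(1+\delta^{p-t})\quad(t\ge0).
\end{align}
These are the standard smoothing estimates in H\"older spaces, see \cite[Appendix~A]{Hor}. They follow from Taylor's formula and hold for Banach-valued functions.

\step{Step 2: choice of parameters}
Choose $\zeta\in(0,1)$ and $\iota>0$ with $\zeta(p-\iota)>q$. Then choose $N>p$ with $(1-\zeta)N\ge4$, and put $\delta=\e^\zeta\ge\e$. Write $u^\e[h]$ for the solution with in-flow data $h$. By linearity,
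\begin{align*}
 u^\e[g]-\Uapp q[g]=u^\e[g-g^\delta]+\big(u^\e[g^\delta]-\Uapp N[g^\delta]\big)+\sum_{q<b\le N}I_b[g^\delta]-\sum_{b\le q}I_b[g-g^\delta].
\end{align*}

\step{Step 3: estimates}
We use \eqref{eq:smoothing} together with \eqref{eq:stability}, Proposition~\ref{prop:residual}, and Lemma~\ref{lem:increment}. Up to a factor $C|\ln\e|^L$, the four kinds of terms are bounded by
\begin{align*}
 &\delta^p,&&\e^{N-2}\delta^{p-N-2}\le\delta^p\e^{(1-\zeta)N-4}\le\delta^p,\\
 &\e^b(1+\delta^{p-b-\iota})\le\e^b+\delta^{p-\iota}\quad(b>q),&&\e^b\delta^{p-b-\iota}\le\delta^{p-\iota}\quad(b\le q).
\end{align*}
In the last bound we used $b+\iota\le q+\iota<p$. The sums are finite, and every power of $\e$ that occurs is strictly larger than $q$. This absorbs the logarithms and proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:leading}]
We have $\Uapp0=\Uapp{q_0}-I_{q_0}[g]$. So \eqref{eq:leading} follows from Theorem~\ref{thm:main} with $q=q_0$ and the last assertion of Lemma~\ref{lem:increment}.

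For $g\in C^0$, Proposition~\ref{prop:milne} and the maximum principle bound $\Us_{j,0}$ and $\rho_0$ by $C\nm g_{C^0}$. Proposition~\ref{prop:wedge} gives the same bound for $W_{m,0}$. Hence the linear maps $g\mapsto u^\e-\Uapp0$ are bounded from $C^0$ to $L^\infty$, uniformly in $\e$. Since $q_0>\frac12$, we have $\Uapp0=\Uapp{1/2}$. By Theorem~\ref{thm:main} these maps tend to zero on the dense subspace $C^1$, and therefore on all of $C^0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:interior}]
It suffices to consider small $\e$. On $\Om'$ we then have $\chi_\e=1$, and the side layers are exponentially small. For small $\iota>0$ we have $D^q_{m,\alpha}=D^{q+\iota}_{m,\alpha}$. By \eqref{eq:D-bound}, the wedge terms in \eqref{eq:Uapp} are $O(\e^{q+\iota}|\ln\e|^L)$ on $\Om'$. Thus \eqref{eq:interior} follows from \eqref{eq:main}.

For the $L^2$ estimate take $q=\frac12$. Only terms of order zero occur in $\Uapp{1/2}$, and they do not depend on $\ell$. Therefore
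\begin{align*}
 \big|\Uapp{1/2}-\rho_0\big|\le C\nm g_{C^p}\Big((\e/r)^{1/2}+\sum_j\Theta_je^{-d_j/(2\e)}\Big).
\end{align*}
The function in parentheses has $L^2(\Om)$ norm $O(\e^{1/2})$.
\end{proof}

\appendix
\section{Optimality of the Leading-Order Rate}\label{sec:sharp}

We prove the lower bounds in Theorem~\ref{thm:leading}. For a nonconvex polygon, the point is that the first coefficient in the tail of the wedge layer does not vanish.

\begin{lemma}\label{lem:nonzero}
Let $\pi<\omega<2\pi$, and let the ray $\theta=0$ of $K$ be the positive $Y_1$-axis. Let $G=w_1$ on this ray and $G=0$ on the other. Let $W$ and $(G,H)$ be given by Proposition~\ref{prop:column} with $\alpha=0$. Then $H_0=0$ and $H_\lambda=c_*Z_1^-$ with $c_*<0$.
\end{lemma}

\begin{proof}
\step{Step 1: form of the expansion}
The function $w_1e^{-\eta/w_2}\mathbf 1_{\{w_2>0\}}$ is odd in $w_1$, so its velocity average is zero. It is therefore the Milne solution with data $w_1$, and its end state is zero. Thus $H_0=0$ and $W$ is bounded. For $0<a<1$ the ray traces of $H_a$ vanish. Since $\frac12<\lambda<1$, Lemma~\ref{lem:lift} shows that all these entries are zero except possibly $H_\lambda=c_*Z_1^-$. The cutoffs $\Theta_j$ vanish in a cone around the bisector. In that cone,
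\begin{align}\label{eq:W-upper}
 W=c_*Z_1^-+O(R^{-s'})\qquad\text{as }R\to\infty,\quad\text{for every }s'<1.
\end{align}

\step{Step 2: a sign for the scattered part}
The sector contains the upper half-plane. Let $f_0=w_1e^{-Y_2/w_2}$ on the chords that start from the ray $\theta=0$, and $f_0=0$ on all other chords. Then $f_0$ is admissible, $(w\cdot\nabla+1)f_0=0$, and $f_0|_{\gamma_-}=G$. For $w=(\cos\varphi,\sin\varphi)$, the first kind of chord corresponds to $0<\theta<\varphi<\pi$. Hence $\pk f_0=0$ for $\theta\ge\pi$, while
\begin{align*}
 \pk f_0(Y)=\frac1{2\pi}\int_\theta^\pi\cos\varphi\,e^{-Y_2/\sin\varphi}\,\ud\varphi<0\qquad(0<\theta<\pi),
\end{align*}
because the integrand is odd about $\pi/2$ and negative beyond it.

The function $f=f_0-W$ is bounded, has zero in-flow trace, and satisfies $\Kop f=-\pk f_0\ge0$. By Proposition~\ref{prop:wedge}, $f\ge0$. Put $y=-\pk W=\pk f-\pk f_0\ge0$. By \eqref{eq:mild},
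\begin{align}\label{eq:positivity}
 f(Y,w)=\int_0^{t_-}e^{-t}y(Y-tw)\,\ud t,\qquad y(Y)\ge\pk f(Y)\ge\int_{|X|<d(Y)}\mathsf q(X)\,y(Y-X)\,\ud X.
\end{align}
Consider the set of points of $K$ near which $y$ has a positive lower bound. It is open, it contains the upper half-plane, and it is closed in $K$ by the last inequality. So it is all of $K$. The identity in \eqref{eq:positivity} then gives $f$ a positive lower bound on $K'\times\Sone$ for each compact $K'\subset K$.

\step{Step 3: a subsolution}
Fix $s\in(\lambda,1)$. Then $\frac\pi2<\frac{s\omega}2<\pi$, so $\cos\frac{s\omega}2<0$. Put
\begin{align*}
 B=R^{-s}\Big(1+\frac{2\cos(s(\theta-\omega/2))}{|\cos(s\omega/2)|}\Big).
\end{align*}
We have $\Delta B=s^2R^{-s-2}$, and $B=-R^{-s}$ on both rays. By \eqref{eq:sharp}, there are $R_0$ and $\iota>0$ such that, for $R\ge R_0/2$, we have $\Kop B^\sharp\le0$ everywhere and $B^\sharp\le0$ where $\uth\le\iota$. By Step~2, for small $c>0$ the function $f-cB^\sharp$ has a nonnegative in-flow trace on $K\cap\{R>R_0\}$. Proposition~\ref{prop:wedge}(i) gives $f\ge cB^\sharp$ there.

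Consequently $-\pk W\ge\pk f\ge cR^{-s}$ for large $R$ in a cone around the bisector. Comparing this with \eqref{eq:W-upper} for $s'\in(s,1)$ shows that $c_*<0$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:leading}]
Let $\Om'\Subset\Om$ be a disc. By \eqref{eq:interior} with $q$ slightly larger than $q_0$,
\begin{align*}
 \e^{-q_0}(u^\e-\rho_0)\to U_{q_0}\qquad\text{in }L^\infty(\Om'\times\Sone).
\end{align*}
Here $U_{q_0}$ is independent of $\e$, as shown in the proof of Lemma~\ref{lem:increment}. If $\Om'$ avoids the supports of the $\psi_m$, then $\Uapp0-\rho_0$ is exponentially small on $\Om'$. It remains to check that $U_{q_0}$ does not vanish identically on any disc.

In case (1), $\qk U_1=-w\cdot\nabla\rho_0$, and a nonconstant harmonic function is not constant on any disc. In case (2), let $V_m$ be the chosen vertex. After a rigid motion or reflection, and a change of sign if necessary, its data $G_{m,0}$ are those of Lemma~\ref{lem:nonzero}. So $H_{m,\lambda_*,0}$ is a nonzero multiple of $Z^-_{m,1}$. By (M2), the harmonic function $U_{\lambda_*}=\rho_{\lambda_*}$ is unbounded near $V_m$. It therefore does not vanish on any disc.
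\end{proof}

\end{document}
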